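# Quantum scarring in the Dicke model at all superradiant couplings: global families of periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short periodic orbit of a classical system can leave a scar on the eigenstates of its quantum counterpart. In the Dicke model, the fundamental families of such orbits have been followed numerically for particular parameters. We prove that the fast family exists for every superradiant coupling and every detuning, and that it extends from the ground state to each energy below that of complete inversion, $\omega_0$. Its period is always shorter than that of the bare cavity. It breaks parity up to the energy $-\omega_0\gamma_c^2/\gamma^2$, which lies above the excited-state quantum phase transition. Between the transition and this energy there is also a unique parity-symmetric family of the same type, which we prove to be unstable. No larger threshold works for all detunings. Finally, we show that these orbits scar exact eigenstates along a Bohr–Sommerfeld ladder, with a contrast that survives the classical limit.

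## I. INTRODUCTION

Eigenstates of a chaotic system can have enhanced weight near short periodic orbits (POs) [1,2]. To predict these scars in a given model, one must know which short POs exist, over which energies, and with what periods. Without integrability, this information usually comes from numerical continuation.

The Dicke model [3] is an important example. De Aguiar *et al.* computed families of POs issuing from the origin of its phase space [4]. Pilatowsky-Cameo *et al.* [5] found two fundamental families in the superradiant phase, a fast one $\mathcal A$ and a slow one $\mathcal B$, and followed them up to the scaled energy $\epsilon=0$ for $\omega=\omega_0$ and $\gamma=2\gamma_c$. With a new measure of scarring, they observed that the eigenstates scarred by these families cluster at Bohr–Sommerfeld energies. Further POs were later extracted from Husimi functions [6], and the subject is reviewed in Ref. [7]. The analytical results that we know of on these orbits are local [8], concern special elliptic-function solutions [9], or rely on adiabatic approximations [10].

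Here we continue $\mathcal A$ rigorously, for all $\omega,\omega_0>0$ and $\gamma>\gamma_c$, to every energy below $\omega_0$. We also establish a third family $\mathcal C$, born at the saddle point, and prove its uniqueness and instability in an explicit window. Every shell in that window contains infinitely many POs. We then prove that both families scar exact eigenstates according to the measure of Ref. [5]. None of these results requires a small classical parameter.

The key observation is that, below the energy $\omega_0$, the velocities of the field and of the atomic polarization obey a maximum principle. Continuing a branch through a conserved nodal property is an idea of Rabinowitz [11], and monotone orbits of other Hamiltonian systems were studied by Hofer and Toland [12]. The quantum part applies the linear theory of scars [1,2] using Hepp's method [13]. Related sum rules for Schrödinger operators were proved by Paul and Uribe [14].

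Section II fixes the notation. The classical results are in Sec. III and the quantum result is in Sec. IV. Section V lists what remains open, and two appendices contain technical proofs.

## II. DICKE MODEL

For $\mathcal N$ two-level atoms in the symmetric subspace $j=\mathcal N/2$, the Hamiltonian is

$$\hat H=\omega\hat a^\dagger\hat a+\omega_0\hat J_z+\frac{2\gamma}{\sqrt{\mathcal N}}\hat J_x(\hat a^\dagger+\hat a).\tag{1}$$

The critical coupling is $\gamma_c=\sqrt{\omega\omega_0}/2$. We use units $\hbar=\omega_0=1$, and write

$$f=\gamma/\gamma_c>1,\qquad g=\omega^2f^2,\qquad \epsilon_*=-1/f^2 .$$

### A. Classical limit

Let $|\xi\rangle$, with $\xi=(q,p;Q,P)$, be the Glauber–Bloch coherent states of Ref. [5], and let $h(\xi)=\langle\xi|\hat H|\xi\rangle/j$. We introduce

$$b=2\gamma q,\quad v=2\gamma\omega p,\quad (x,u)=(Q,P)\sqrt{1-\tfrac{Q^2+P^2}{4}},\quad z=\tfrac{Q^2+P^2}{2}-1 .$$

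Then $x^2+u^2+z^2=1$ and

$$h=\frac{v^2}{2g}+\frac{b^2}{2f^2}+bx+z.\tag{2}$$

The equations of motion are

$$\dot b=v,\quad \dot v=-\omega^2b-gx,\quad \dot x=u,\quad \dot u=bz-x,\quad \dot z=-bu.\tag{3}$$

Two consequences will be used throughout:

$$\ddot v=-\omega^2v-gu,\qquad \ddot u=-(1+b^2)u+zv,\tag{4}$$

$$\frac{d}{dt}(v-gu)=-\omega^2\,b\,(1+f^2z).\tag{5}$$

### B. Symmetries and stationary points

Parity $\Pi$ changes the signs of $b,v,x,u$. Time reversal $R$ changes the signs of $u,v$.

There are three stationary points with $h<1$. The two ground states have $z=-1/f^2$, $x=\pm\sqrt{1-f^{-4}}$, $b=-f^2x$, and energy $\epsilon_{\rm GS}=-(f^2+f^{-2})/2$. The saddle has $b=x=0$ and $z=-1$. Its energy $\epsilon=-1$ marks the excited-state quantum phase transition [15].

Near each of these points, the displacement $r=(\delta b,\delta x)$ obeys

$$\ddot r=-Kr,\qquad K=\begin{pmatrix}\omega^2&g\\ |z|&1+b^2\end{pmatrix}.\tag{6}$$

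Since $K$ has positive entries, its largest eigenvalue $\Omega_e^2$ is simple and has positive left and right eigenvectors. This is the fast mode. The other eigenvalue $\nu_e$ has the sign of $\det K$, which is $\omega^2(f^4-1)>0$ at the ground states and $\omega^2(1-f^2)<0$ at the saddle.

## III. FAMILIES OF PERIODIC ORBITS

### A. In-phase orbits

We call a solution *in-phase* if $u$ and $v$ both vanish at $t=0$ and $t=\tau$ and are both positive in between. By time reversal, it is a PO of minimal period $T=2\tau$, on which the field and the polarization rise and fall together. Equation (5) gives

$$\int_0^\tau b\,(1+f^2z)\,dt=0.\tag{7}$$

The coefficient $z$ in Eq. (4) can change sign along an orbit. Nevertheless, energy conservation makes it negative wherever $u$ has a double zero.

**Lemma 1.** *Consider a nonstationary solution with energy $\epsilon<1$. Suppose that $u,v\ge0$ on $[0,\tau]$ and that both vanish at the endpoints. Then the solution is in-phase, and $\dot u,\dot v\neq0$ at both endpoints.*

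*Proof.* It suffices to exclude double zeros of $u$ or $v$ in $[0,\tau]$.

By Eq. (4), $v$ is concave on this interval. A double zero would force $v\equiv0$ and then $u\equiv0$, so the solution would be stationary.

If $u=\dot u=0$ at $t_0$, then $x=bz$ and $(1+b^2)z^2=1$ there. For $z>0$ this would give $h\ge z+bx=\sqrt{1+b^2}\ge1$. Hence $z<0$ near $t_0$, where Eq. (4) makes $u$ concave. It follows that $u$, and then $v$, vanish on an interval, and the solution is again stationary. ∎

To bound the period, put $\Omega=\pi/\tau$ and $[y]=\int_0^\tau y\sin\Omega t\,dt$. Since $h\ge b^2/2f^2-\sqrt{1+b^2}$, on the shell we have

$$\sqrt{1+b^2}\le B_\epsilon:=f^2+f\sqrt{2(\epsilon-\epsilon_{\rm GS})}.$$

Integrating Eq. (4) by parts gives $(\Omega^2-\omega^2)[v]=g[u]$ and $(\Omega^2-B_\epsilon^2)[u]\le[v]$. Every in-phase orbit therefore satisfies

$$\frac{2\pi}{\sqrt{\max(\omega^2,B_\epsilon^2)+\omega f}}\le T<\frac{2\pi}{\omega}.\tag{8}$$

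### B. Global continuation of the fast family

A turning point $u=v=0$ is specified by $w=(b_0,\theta)$, with $b=b_0$ and $(x,z)=(\sin\theta,-\cos\theta)$. Its energy is

$$W(w)=\frac{b_0^2}{2f^2}+b_0\sin\theta-\cos\theta .$$

For the solution starting there, define the analytic map $F(w,\tau)=(v(\tau),u(\tau))$. Let $\mathcal K\subset F^{-1}(0)$ be the set of in-phase orbits with $W<1$.

To each stationary point $w_e$ we associate $e=(w_e,\pi/\Omega_e)$. We write $e_\pm$ for the ground states, according to the sign of $x$, and $e_0$ for the saddle. Set $\overline{\mathcal K}=\mathcal K\cup\{e_+,e_-,e_0\}$. Appendix A proves the following.

**Lemma 2.**

*(a) $\mathcal K$ is open in $F^{-1}(0)$, and $\overline{\mathcal K}\cap\{W\le c\}$ is compact for every $c<1$.*

*(b) Near each $e$, the set $\overline{\mathcal K}$ is one analytic arc issuing from $e$ along the fast mode, on which $W$ strictly increases. Moreover, $\overline{\mathcal K}$ is locally path connected.*

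*(c) Every compact connected component $Y$ of $\overline{\mathcal K}$ satisfies $\sum_{e\in Y}\operatorname{sgn}\nu_e=0$.*

We define $\mathcal A$ as the component containing $e_+$. It begins with the branch computed in Ref. [5]. By (a), a continuous family of nonstationary zeros of $F$ that starts on this branch cannot leave $\mathcal A$ while $W<1$.

**Theorem 1.** *Let $\omega>0$ and $f>1$. For every $\epsilon\in(\epsilon_{\rm GS},1)$, a path in $\mathcal A$ with energies at most $\epsilon$ joins the ground state to an in-phase orbit of energy $\epsilon$. The periods along it obey Eq. (8). If $\epsilon\le\epsilon_*$, then $q(t)<0$ at all times on every orbit of such a path.*

*Proof.* The replacement $(b,x,z)(t)\mapsto(-b,-x,z)(\tau-t)$ defines a homeomorphism $\iota$ of $\overline{\mathcal K}$, which sends each orbit to its parity image. It exchanges $e_\pm$ and fixes $e_0$.

Suppose that $\sup_{\mathcal A}W<1$. Then $\mathcal A$ is compact. The points $e_+,e_-,e_0$ have signs $+1,+1,-1$, so Lemma 2(c) requires $e_0\in\mathcal A$ and $e_-\notin\mathcal A$. But $e_0\in\mathcal A$ implies $\iota\mathcal A=\mathcal A$, and hence $e_-\in\mathcal A$. Thus $\sup_{\mathcal A}W=1$. Since $\mathcal A$ is path connected, we can take a path from $e_+$ to an energy above $\epsilon$ and stop it when it first reaches $\epsilon$.

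Now let $\epsilon\le\epsilon_*$. The condition $\max_t b<0$ holds at $e_+$. Suppose that it fails for the first time at some point of the path, so that $\max_t b=0$ there.

On the preceding orbits, $\dot z=-bu\ge0$ on $[0,\tau]$, so Eq. (7) gives $z(\tau)\ge-1/f^2$. The point in question is therefore not $e_0$. It is an in-phase orbit with $b(\tau)=0$ and $b<0$ on $[0,\tau)$. By Eq. (2), its energy equals $z(\tau)$, so $z<z(\tau)\le-1/f^2$ on $[0,\tau)$. The integrand of Eq. (7) is then positive, a contradiction. ∎

For the parameters of Ref. [5], the family thus covers $-2.125<\epsilon<1$ with $T<2\pi$. It differs from its mirror image at least up to $\epsilon_*=-1/4$.

### C. An unstable family born at the saddle

We next consider the in-phase orbits that coincide with their parity images.

**Theorem 2.** *Let $\omega>0$ and $f>1$. For each $\epsilon\in(-1,\epsilon_*]$ there is exactly one parity-symmetric in-phase orbit. It is hyperbolic, depends analytically on $\epsilon$, and shrinks to the saddle as $\epsilon\downarrow-1$.*

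We call this family $\mathcal C$.

*Proof.* We first show that any such orbit is hyperbolic. Move the time origin to the middle of the rising half-period, where symmetry gives $b=x=0$. The next turning point is at $\sigma=T/4$. We have $z(0)=\epsilon-v(0)^2/2g<\epsilon_*$. Consequently, on $(0,\sigma]$,

$$b,x>0,\qquad Z:=-z>1/f^2,\qquad \dot u,\dot v<0.\tag{9}$$

*Step 1: transverse variables.* For a solution of the linearized equations tangent to the energy shell, define

$$\phi=\delta z+b\,\delta x,\qquad \psi=\frac{\delta x}{u}-\frac{\delta b}{v},\qquad \mu=\frac{\delta u}{\dot u}-\frac{\delta v}{\dot v}.$$

All three vanish on the direction of the flow. Conservation of spin length and energy gives

$$u\,\delta u=\dot u\,\delta x-z\phi,\qquad v\,\delta v=\dot v\,\delta b-g\phi.\tag{10}$$

Modulo the flow direction, $(\phi,\psi)$ are coordinates for $t\in[0,\sigma)$, and $(\phi,\mu)$ are coordinates for $t\in(0,\sigma]$. Equations (3) and (10) yield

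$$\dot\phi=uv\,\psi,\qquad \dot\psi=\Big(\frac{g}{v^2}+\frac{Z}{u^2}\Big)\phi,\qquad \mu=\psi-\Big(\frac{Z}{u|\dot u|}+\frac{g}{v|\dot v|}\Big)\phi.\tag{11}$$

Take the two solutions with $(\phi,\psi)(0)=(1,0)$ and $(0,1)$. The coefficients in the first two equations are positive, so both solutions have $\phi>0$ on $(0,\sigma]$.

*Step 2: both solutions have $\mu<0$.* For the first, $\mu\to-\infty$ as $t\downarrow0$. For the second, $\phi\simeq uv\,t$, while $\dot u\simeq-(u+Zv)t$ and $\dot v\simeq-\omega^2(v+f^2u)t$. With all quantities evaluated at $t=0$,

$$\mu(0^+)=1-\frac{Zv}{u+Zv}-\frac{f^2u}{v+f^2u}=\frac{uv\,(1-f^2Z)}{(u+Zv)(v+f^2u)}<0 .$$

Suppose that $\mu$ has a first zero in $(0,\sigma]$. Subtracting a multiple of the flow direction, we can arrange $\delta u=\delta v=0$ at that instant. Equation (10) then gives

$$\delta x=z\phi/\dot u,\qquad \delta b=g\phi/\dot v,\qquad \delta z=-x\phi/\dot u .$$

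Inserting these values into the linearization of Eq. (3), we find

$$\dot\mu=\frac{\delta\dot u}{\dot u}-\frac{\delta\dot v}{\dot v}=\Gamma\phi,\qquad \Gamma=\frac{Z-bx}{\dot u^2}-\frac{2gZ}{\dot u\dot v}+\frac{g\omega^2}{\dot v^2}.$$

Put $\alpha=-\dot u=x+bZ$ and $\beta=-\dot v/\omega^2=b+f^2x$. Expanding,

$$\begin{aligned}\alpha^2\beta^2\,\Gamma&=(Z-bx)\beta^2-2f^2Z\alpha\beta+f^2\alpha^2\\&=(1-f^2Z)(Zb^2+2f^2Zbx+f^2x^2)-bx\beta^2 .\end{aligned}\tag{12}$$

This is negative by Eq. (9). Thus $\dot\mu<0$, which is impossible at the first zero of a negative function.

*Step 3: monodromy.* Let $l$ be the matrix taking $(\phi,\psi)(0)$ to $(\phi,\mu)(\sigma)$. Its first row is positive and its second row is negative. The reversing symmetries $\Pi R$ at $t=0$ and $R$ at $t=\sigma$ both act as $D=\operatorname{diag}(1,-1)$. Half a period of evolution followed by parity is therefore represented by $Dl^{-1}Dl$. This matrix has determinant one, and

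$$\big|\operatorname{tr}(Dl^{-1}Dl)\big|=2\left|\frac{l_{11}l_{22}+l_{12}l_{21}}{l_{11}l_{22}-l_{12}l_{21}}\right|>2,$$

because the two products have the same sign. The transverse monodromy matrix is its square, so the orbit is hyperbolic.

*Step 4: existence and uniqueness.* At a hyperbolic in-phase orbit, the Jacobian of $(F,W)$ is invertible. Indeed, a kernel vector $(\delta w,\delta\tau)$ gives a transverse solution that is $R$-invariant at both turning points, and hence periodic. It must vanish, so $\delta w$ is parallel to the flow. Since $R$ fixes $\delta w$ and reverses the flow, $\delta w=0$, and then $\delta\tau=0$.

Each symmetric orbit in the window thus has a locally unique analytic continuation in energy, which is symmetric by uniqueness. With Lemma 2(a), this shows that their number is constant on $(-1,\epsilon_*]$.

As $\epsilon\downarrow-1$, the inequalities $-1\le z(0)<\epsilon$ force these orbits to approach the saddle. They then lie on the arc issuing from $e_0$. That arc has one orbit per energy and is preserved by $\iota$, so the number is one. ∎

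### D. Optimality of the threshold

The energy $\epsilon_*$ is where the adiabatic potentials of Ref. [10] change from double to single wells. For a slow cavity, $\mathcal A$ does join its mirror image just above this energy.

**Proposition 1.** *Fix $f>1$ and $\epsilon\in(\epsilon_*,1)$. For all sufficiently small $\omega$, there is exactly one in-phase orbit of energy $\epsilon$, and it is parity symmetric. Moreover, $\mathcal A$ contains a symmetric orbit that is not hyperbolic, with energy in $(\epsilon_*,\epsilon]$.*

*Proof.* Existence follows from Theorem 1. Take any sequence of in-phase orbits of energy $\epsilon$ with $\omega\to0$. A subsequence converges on bounded time intervals to a precession in a constant field $b_0$.

If the limiting spin moves, then $\tau\to\pi/\sqrt{1+b_0^2}$. If it is at rest, then $z<0$ as in Lemma 1. In that case $\ddot u+u\le0$ on $[0,\min(\tau,2\pi)]$ for small $\omega$, and testing against $\sin t$ gives $\tau\le\pi$. Equation (8) keeps $\tau$ away from zero.

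In both cases, the limiting time average of $z$ is $\zeta/(1+b_0^2)$, where $\zeta=z+b_0x=\epsilon-b_0^2/2f^2$. Equation (7) becomes

$$b_0\,(1+f^2\epsilon+b_0^2/2)=0 .$$

Since $1+f^2\epsilon>0$, the only possible limit is $b_0=0$, $z=\epsilon$, $x(0)=-\sqrt{1-\epsilon^2}$, $\tau=\pi$.

Let $I$ be the integral in Eq. (7). The equations $I=0$, $W=\epsilon$, $u(\tau)=0$ are analytic in $(b_0,\theta,\tau,\omega^2)$, also at $\omega=0$. At the limit point, their Jacobian in $(b_0,\theta,\tau)$ is triangular, with nonzero diagonal entries $\pi(1+f^2\epsilon)$, $\sin\theta$ and $\dot u(\pi)$. The implicit function theorem gives uniqueness, and uniqueness gives symmetry.

The path of Theorem 1 therefore has a first symmetric point. It is not $e_0$, near which all orbits are symmetric. Being a limit of asymmetric orbits, it is not hyperbolic, by Step 4 above. Theorem 2 places its energy above $\epsilon_*$. ∎

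Hence $\epsilon_*$ cannot be replaced, in Theorem 1 or Theorem 2, by any larger energy independent of $\omega$.

### E. Further periodic orbits

Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu [16] proved the following. On a closed connected three-manifold, a contact form whose contact structure has torsion first Chern class has either two or infinitely many simple Reeb orbits. It has infinitely many if one of them is hyperbolic.

**Corollary 1.** *For $\epsilon_{\rm GS}<\epsilon<-1$, each well contains at least two POs. For $-1<\epsilon\le\epsilon_*$, the shell contains infinitely many.*

*Proof.* A shell with $\epsilon<1$ lies in the canonical chart $Q^2+P^2<4$, and satisfies $bx<1-z$. Along the flow,

$$p\dot q+P\dot Q=\omega p^2+P^2\Big(1-\frac{bx}{2(1-z)}\Big)\ge\omega p^2+\frac{P^2}{2}.$$

Where $p=P=0$, the function $\Lambda=p\,\partial_qh+P\,\partial_Qh$ has $\dot\Lambda=-(\partial_qh)^2-(\partial_Qh)^2$, which is negative on a regular shell. For small $c>0$, the form $p\,dq+P\,dQ-c\,d\Lambda$ is therefore positive on the flow. It is a contact form whose Reeb orbits are the POs.

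Its Chern class vanishes, because the trivial bundle $T\mathbb R^4$ splits along the shell into the contact planes and a trivial plane bundle. The claims follow from Ref. [16] and Theorem 2. ∎

## IV. QUANTUM SCARRING

Let $\mathcal O$ be a PO with energy $\epsilon$, period $T$ and action $S=\oint(p\,dq+P\,dQ)$. Let $\hat\rho_{\mathcal O}$ be the time average of $|\xi\rangle\langle\xi|$ over $\mathcal O$, and let $\hat\rho_\epsilon$ be its microcanonical average over the shell. The scarring measure of Ref. [5] assigns to the eigenstate $|E_k\rangle$ the number

$$\mathcal P_k=\frac{\langle E_k|\hat\rho_{\mathcal O}|E_k\rangle}{\operatorname{tr}(\hat\rho_\epsilon\hat\rho_{\mathcal O})}.$$

We average it with the nonnegative weights

$$w_k=e^{-(E_k-j\epsilon)^2/j\eta^2}\,(1+\kappa\cos\varphi_k),\qquad \varphi_k=jS+T(E_k-j\epsilon)+\vartheta,$$

where $|\kappa|\le1$. The condition $\varphi_k\in2\pi\mathbb Z$ is the Bohr–Sommerfeld rule linearized about $\epsilon$. Thus $\kappa=1$ favors levels on the quantized ladder, and $\kappa=-1$ favors those between its rungs.

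**Theorem 3.** *Let $\mathcal O$ be any in-phase orbit with $\epsilon<1$ and $\epsilon\ne-1$. There are constants $a\in(0,1]$ and $\vartheta$, given by Eq. (17) and independent of $j$, such that*

$$\lim_{\eta\to0}\,\lim_{j\to\infty}\frac{\sum_kw_k\mathcal P_k}{\sum_kw_k}=\sqrt2\,(1+\kappa a).\tag{13}$$

*Proof. Step 1: the $T$-periodic points have measure zero in the shell.* The shell projects, with connected fibers, onto the region $z-f^2x^2/2\le\epsilon$ of the Bloch sphere. Each component of this region contains a ground state. The shell is therefore connected or has two components exchanged by parity.

If the claim failed, analyticity would make the whole component of $\mathcal O$ $T$-periodic. Time reversal would give $F(w,T/2)=0$ on the entire closed curve $W=\epsilon$ through the initial point of $\mathcal O$. By Lemma 2(a), all these orbits would be in-phase. However, $\dot u(0)=-\partial_\theta W$ vanishes where $b_0$ is largest on that curve, contradicting Lemma 1.

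*Step 2: large $j$.* Write $\hat\Theta=e^{-(\hat H-j\epsilon)^2/j\eta^2}$ and $\mathcal V=\int\delta(h-\epsilon)\,d\xi$. A bar denotes the time average over $\mathcal O$. Gradients refer to the metric $dq^2+dp^2$ plus that of the unit sphere. Using Step 1, Appendix B shows that

$$\operatorname{tr}\hat\Theta\simeq\frac{j^{3/2}\,\mathcal V\sqrt\pi\,\eta}{4\pi^2},\qquad \operatorname{tr}(\hat\Theta e^{-i\hat HT})=o(j^{3/2}),\tag{14}$$

$$\operatorname{tr}(\hat\rho_\epsilon\hat\rho_{\mathcal O})\simeq(2\pi/j)^{3/2}\,\mathcal V^{-1}\,\overline{|\nabla h|^{-1}},\tag{15}$$

$$e^{-inj(S-\epsilon T)}\operatorname{tr}\big(\hat\rho_{\mathcal O}\hat\Theta e^{-in\hat HT}\big)\to\overline{\langle G_t|e^{-\hat L^2/\eta^2}\hat U^n|G_t\rangle}\qquad(n=0,1).\tag{16}$$

The right-hand side of Eq. (16) refers to two bosonic modes. The operator $\hat L$ is linear in their quadratures, and $\hat U$ is a metaplectic operator, up to a phase, that commutes with $\hat L$. The states $G_t$ are centered Gaussians, continuous in $t$, in which $\hat L$ has variance $|\nabla h(\xi(t))|^2/2$.

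*Step 3: small $\eta$.* Choose canonical coordinates in which $\hat L$ is the first position variable $y_1$. At each fixed $y_1$, the operator $\hat U$ acts on the second variable as a fixed metaplectic operator $\hat U_0$, a displacement linear in $y_1$, and a phase quadratic in $y_1$. We absorb constant phases in $\hat U_0$.

Put $\chi_t(y_2)=G_t(0,y_2)$, so that $\|\chi_t\|^2=(\sqrt\pi\,|\nabla h(\xi(t))|)^{-1}$. After division by $\sqrt\pi\eta$, the right-hand side of Eq. (16) tends to $\overline{\langle\chi_t|\hat U_0^n|\chi_t\rangle}$. Define

$$a\,e^{i\vartheta}=\overline{\langle\chi_t|\hat U_0|\chi_t\rangle}\Big/\overline{\|\chi_t\|^2}.\tag{17}$$

Equations (14)–(17) give Eq. (13), since $4\pi^2/[\sqrt\pi\,(2\pi)^{3/2}]=\sqrt2$. Unitarity gives $a\le1$.

It remains to exclude cancellation in Eq. (17). Let $m$ be the symplectic matrix of $\hat U_0$. Up to a constant phase, the Gaussian overlap formula reads

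$$\langle\chi_t|\hat U_0|\chi_t\rangle=\|\chi_t\|^2\,\big(\tfrac12\operatorname{tr}m+ic_t\big)^{-1/2},$$

where $c_t$ is real and continuous, and the bracket never vanishes. The real part of the bracket is constant. The overlaps therefore lie in a sector of opening less than $\pi/2$, and $a>0$. ∎

Taking $\kappa=0$ shows that the mean of $\mathcal P_k$ near the energy of the orbit tends to $\sqrt2$. A value slightly above one is thus not by itself evidence of a scar. Taking $\kappa=1$ gives exact eigenstates with $E_k/j\to\epsilon$ and

$$\mathcal P_k\ge\sqrt2\,(1+a)-o(1).$$

By Theorem 1, such states exist at every superradiant coupling and every regular energy below $\omega_0$. By Theorem 2, unstable orbits produce them throughout $(-1,\epsilon_*]$. By Eq. (8), the spacing $2\pi/T$ of the ladder always exceeds the photon energy $\omega$.

## V. CONCLUSIONS

The fast fundamental family, previously followed numerically, exists throughout the superradiant phase and reaches every energy below $\omega_0$. It breaks parity up to $-\omega_0\gamma_c^2/\gamma^2$, the best threshold valid for all detunings. Between the excited-state transition and this energy, it coexists with a unique symmetric in-phase family, which is unstable, and with infinitely many other POs. Both families scar exact eigenstates with finite contrast as $j\to\infty$.

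Several questions remain open. We have not excluded folds of $\mathcal A$ as a function of energy, nor determined its stability. The maximum principle does not apply to the slow family $\mathcal B$, whose field and polarization start out in antiphase. Corollary 1 provides a second PO in each well, but does not show that it is connected to the slow mode.

## Appendix A: Proof of Lemma 2

*(a)* By Lemma 1, the zeros of $u$ and $v$ at the endpoints are simple. Positivity therefore persists for nearby zeros of $F$, which proves openness.

Take a sequence in $\mathcal K$ with $W\le c<1$. This sublevel set of $W$ is compact, and Eq. (8) confines $\tau$ to a compact subset of $(0,\infty)$. A subsequence thus converges to some $(w,\tau)$. If $w$ is not stationary, the limit belongs to $\mathcal K$ by Lemma 1.

If $w=w_e$, divide the displacements from equilibrium by their initial norms. A further subsequence converges to a nonzero solution of Eq. (6) with $\dot r\ge0$ on $[0,\tau]$ and $\dot r=0$ at both ends. Since $K$ is invertible, $\dot r\not\equiv0$. Pairing $\dot r$ with the positive left eigenvector gives a nonzero, nonnegative solution of $\ddot y=-\Omega_e^2y$ that vanishes at both ends. Hence $\tau=\pi/\Omega_e$.

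*(b)* Near $w_e$, the matrix $K$ is self-adjoint for the scalar product $\operatorname{diag}(1/g,1/|z|)$. Express both $r$ and $F$ in an orthonormal eigenbasis, with the first vector positive. Then

$$F_1=-\Omega_e\sin(\Omega_e\tau)\,r_1+O(|r|^2),\qquad F_2=-\sqrt{\nu_e}\sin(\sqrt{\nu_e}\,\tau)\,r_2+O(|r|^2),$$

$$W=W(w_e)+\tfrac12(\Omega_e^2r_1^2+\nu_er_2^2)+O(|r|^3).$$

At $\tau_e=\pi/\Omega_e$, the first coefficient has a simple zero. The number $d_e=\sqrt{\nu_e}\sin(\sqrt{\nu_e}\,\tau_e)$ is nonzero and has the sign of $\nu_e$, because $0\neq\nu_e<\Omega_e^2$.

These are the simple-kernel and transversality hypotheses of the Crandall–Rabinowitz theorem [17]. It states that the nearby zeros with $r\ne0$ form a single curve,

$$r_1=s,\qquad r_2=O(s^2),\qquad \tau=\tau_e+O(s),$$

which is analytic since $F$ is. Along it, $(v,u)/s$ converges in $C^1$ to a negative vector times $\sin\Omega_et$. Exactly the half $s<0$ is therefore in-phase, and $W$ increases with $|s|$.

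Away from the points $e$, the set $\overline{\mathcal K}$ is open in a real analytic set. Such sets are triangulable [18], and hence locally path connected.

*(c)* For $\epsilon\notin\{\epsilon_{\rm GS},-1\}$, the set $Y\cap\{W=\epsilon\}$ is a compact isolated set of zeros of $(F,W-\epsilon)$. Let $d(\epsilon)$ be its Brouwer degree. Homotopy invariance makes $d$ locally constant.

On the arc issuing from $e$, the expansions above give

$$\det\frac{\partial(F_1,F_2,W)}{\partial(r_1,r_2,\tau)}=\Omega_e^4\,d_e\,s^2+O(s^3).$$

Our changes of coordinates preserve this sign, because $dx/d\theta>0$ and the same basis is used for $r$ and $F$. The arc thus contributes $\operatorname{sgn}\nu_e$ to the degree just above $W(w_e)$, and nothing just below. In a short closed energy interval around $W(w_e)$, the part of $Y$ outside these arcs is compact and isolated, so its degree is constant.

Therefore $d$ jumps by $\operatorname{sgn}\nu_e$ for each $e\in Y$. It vanishes below $\min_YW$ and above $\max_YW$, so the jumps sum to zero. ∎

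## Appendix B: Limits for large $j$

### 1. Fluctuations around a trajectory

Fix $\xi$. Label the displaced Fock states and rotated spin states around $|\xi\rangle$ by excitation numbers $n_1\ge0$ and $0\le n_2\le2j$. This embeds the Hilbert space in a two-mode Fock space with vacuum $|\xi\rangle$.

Let $\hat q=(\hat a+\hat a^\dagger)/\sqrt{2j}$. Along the classical trajectory, write

$$\hat H=\hat H_{\rm mf}(t)+2\gamma\,[\hat q-q(t)]\,[\hat J_x-jx(t)].$$

The propagator $\hat V(t)$ of $\hat H_{\rm mf}$ consists of a displacement, an oscillator rotation and a spin rotation. It takes $|\xi\rangle$ to $|\xi(t)\rangle$ up to a phase.

By the Holstein–Primakoff representation, the generator of $\hat V^\dagger(t)e^{-i\hat Ht}$ is a $j$-independent quadratic operator plus a remainder. Acting on a vector $\Psi$, the remainder has norm at most $Cj^{-1/2}\|(1+\hat n_1+\hat n_2)^2\Psi\|$. The quadratic evolution $\hat U_2(t)$ preserves Schwartz vectors, so Duhamel's formula gives

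$$\hat V^\dagger(t)e^{-i\hat Ht}\to\hat U_2(t)\quad\text{strongly}.$$

Likewise, $(\hat H-jh(\xi))/\sqrt j$ converges on finite Fock vectors to the quantization $\hat L$ of the differential $dh$. These vectors form a core for $\hat L$, so bounded continuous functions of the operators converge strongly. All the estimates are locally uniform in $\xi$ and $t$.

For $\xi\in\mathcal O$, the transformation $\hat V(T)$ fixes $\xi$. Hence

$$\hat V(T)=e^{ij(S-\epsilon T)}e^{-i(\beta_1\hat n_1+\beta_2\hat n_2)},$$

where $\beta_1,\beta_2$ do not depend on $j$, and the prefactor combines the geometric and dynamical phases of the coherent state. Set $\hat U=e^{-i(\beta_1\hat n_1+\beta_2\hat n_2)}\hat U_2(T)$. It commutes with $\hat L$ because $e^{-i\hat HT}$ commutes with $\hat H$.

A function of $\hat H$ has the same expectation in $|\xi(t)\rangle$ as in $e^{i\hat Ht}|\xi(t)\rangle$. Up to a phase, the latter state converges to $G_t=\hat U_2(t)^{-1}|0\rangle$. This proves Eq. (16) and the stated variance of $\hat L$.

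### 2. Traces

For $t=0$ or $T$, the resolution of the identity gives

$$\operatorname{tr}(\hat\Theta e^{-i\hat Ht})=\frac{j(2j+1)}{8\pi^2}\int\langle\xi|\hat\Theta e^{-i\hat Ht}|\xi\rangle\,d\xi .$$

In the Fock basis above, one has $\|(\hat H-jh(\xi))^4|\xi\rangle\|\le Cj^2(1+q^2+p^2)^2$. With $s=\sqrt j\,(h(\xi)-\epsilon)$, Chebyshev's inequality bounds the integrand by

$$\|\hat\Theta|\xi\rangle\|\le\min\Big\{1,\;e^{-s^2/4\eta^2}+C(1+q^2+p^2)^2s^{-4}\Big\}.$$

Points outside a fixed neighborhood of the shell therefore contribute $O(j^{-2})$ to the integral. Inside that neighborhood, we use $s$ and a point of the shell as coordinates, extract the factor $j^{-1/2}$, and apply dominated convergence.

For $t=0$, the integrand tends to $\langle0|e^{-(s+\hat L)^2/\eta^2}|0\rangle$, whose integral over $s$ is $\sqrt\pi\eta$.

For $t=T$, it tends to zero at every point that is not $T$-periodic. Indeed, $\hat\Theta|\xi\rangle$ and $e^{-i\hat HT}|\xi\rangle$ are approximated in norm by finitely excited states around two distinct points. Such states are asymptotically orthogonal, being approximate eigenvectors of the scaled field and spin operators with different eigenvalues. Together with Step 1 in Sec. IV, this proves Eq. (14).

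Finally, $|\langle\xi|\xi'\rangle|^2=e^{-j[(q-q')^2+(p-p')^2]/2}\cos^{4j}(\Delta/2)$, where $\Delta$ is the angle between the two spins. Laplace's method on the three-dimensional shell gives Eq. (15).
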